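\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\SR}{\operatorname{SR}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\CK}{\omega_1^{CK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Tree-Automatic Abelian Groups and Modules]{The Complexity of Tree-Automatic Abelian Groups and Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine how hard it is to classify the abelian groups and modules that are presented by automata on finite trees. There are three results: 1)~Isomorphism of tree-automatic torsion-free abelian groups is a complete $\Sigma^1_1$ equivalence relation; 2)~For a finitely generated commutative ring $R$, isomorphism of tree-automatic $R$-modules is decidable if $R$ is a finite principal ideal ring, and is a complete $\Sigma^1_1$ equivalence relation for every other $R$; 3)~There are tree-automatic torsion-free abelian groups of arbitrarily large computable Scott rank, and one of Scott rank $\CK+1$.
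\end{abstract}

\maketitle

\section{Introduction}

A structure is {\bf word-automatic}, or {\bf tree-automatic}, if its elements can be coded by finite words, or finite trees, so that finite automata recognise its domain and its basic relations \cite{KN95,BG00}. Such a structure has a finite description and a decidable first order theory. A central question is whether it must also be algebraically simple, so that the automatic members of a familiar class can be classified.

Sometimes they can. Word-automatic ordinals and Boolean algebras have been described completely, and their isomorphism problems are decidable \cite{Del04,KRS05,KNRS07}. In general they cannot. Khoussainov, Nies, Rubin and Stephan \cite{KNRS07} showed that isomorphism of automatic structures is $\Sigma^1_1$-complete. Khoussainov and Minnes \cite{KM09} showed that their Scott ranks reach $\CK+1$, the largest value open to a computable structure. Kuske, Liu and Lohrey \cite{KLL13} extended $\Sigma^1_1$-completeness to linear orders and order trees.

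For abelian groups the evidence has pointed towards simplicity. A word-automatic abelian group has finite torsion-free rank \cite{KNRS07}. The group $(\Q,+)$ is not word-automatic \cite{Tsa11}, and the torsion-free groups that are have a restricted form \cite{BS11}. The isomorphism problem for automatic abelian groups is raised in \cite{KN08}, and its torsion-free case in \cite{KM10}; see \cite{NS23} for a recent account. Finkel and Todor\v{c}evi\'c \cite{FT10} proved lower bounds for groups presented by automata on infinite trees, but their groups are uncountable and non-abelian.

This paper settles the problem for automata on finite trees. As far as we know, not even undecidability had been established for abelian groups in this model.

\begin{theorem}\label{thm:groups}
Isomorphism of tree-automatic torsion-free abelian groups is a complete $\Sigma^1_1$ equivalence relation.
\end{theorem}

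Thus there is an algorithm that turns computable structures into tree-automatic abelian groups, so that two structures are isomorphic exactly when their groups are. For \emph{computable} torsion-free abelian groups, $\Sigma^1_1$-completeness is due to Downey and Montalb\'an \cite{DM08}, building on Hjorth \cite{Hjo02}. Completeness as an equivalence relation was proved in \cite{FFHKMM12}. Theorem \ref{thm:groups} contains both results. The parallel theorem for all countable groups is the Borel completeness theorem of Paolini and Shelah \cite{PS24}.

Section \ref{s:iso} also answers the question for modules. Rings are commutative with unit. A module over a finitely generated ring is a structure with addition and with one unary function for each generator of the ring.

\begin{theorem}\label{thm:modules}
Let $R$ be a finitely generated commutative ring. If $R$ is a finite principal ideal ring, then isomorphism of tree-automatic $R$-modules is decidable. Otherwise it is a complete $\Sigma^1_1$ equivalence relation.
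\end{theorem}

For these rings the dividing line is the one found by Laskowski and Ulrich \cite{LU22} for Borel completeness of all countable modules. So whenever the countable $R$-modules are unclassifiable, the tree-automatic ones already are.

Section \ref{s:SR} concerns Scott rank, which measures how much infinitary logic is needed to describe the orbits of a structure. The high ranks obtained in \cite{KM09} from graphs of computations also occur among abelian groups.

\begin{theorem}\label{thm:scott}
There is a tree-automatic torsion-free abelian group of Scott rank $\CK+1$. For each $\alpha<\CK$ there is one whose Scott rank lies strictly between $\alpha$ and $\CK$.
\end{theorem}

As in \cite{KNRS07,KM09}, the source of complexity is the configuration space of a Turing machine. Those papers place the configuration space inside the structure. We place it inside \emph{the matrix of an isomorphism}. Our groups have a basis indexed by words, and their defining operators only test a word for a regular property and push or pop letters. This is the power of a single stack. An entry of a matrix, however, is indexed by two words, and two stacks can run a Turing machine. Moreover, each column of the matrix has finite support. This condition lets an isomorphism choose a path in an infinitely branching tree.

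Three older ideas enter the proof. Replacing paths in a tree by solutions of linear equations goes back to Morozov \cite{Mor93}. Expressing a linear matrix equation as an equivalence of block triangular matrices is in the spirit of Roth \cite{Rot52}. Coding operators by submodules, and submodules by divisibility, is classical; see Brenner \cite{Bre67} and Corner \cite{Cor69}.

Our groups have infinite rank, so they are not word-automatic. The word-automatic form of the questions in \cite{KN08,KM10} is not settled here.

\section{Preliminaries}\label{s:prelim}

For a finite alphabet $\Sigma$, regard $\Sigma^*$ as a tree with root $\varepsilon$ and successor functions $u\mapsto u\sigma$. The word {\bf definable} refers to the weak monadic second order logic of such a tree. We use the logical form of the definition of tree-automaticity, which is effectively equivalent to the one by automata \cite{CL07}.

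\begin{definition}
A {\bf tree-automatic presentation} of a structure is a list of formulas defining a copy of it whose elements are tuples, of a fixed length, of finite subsets of some tree $\Sigma^*$.
\end{definition}

A presentation uniformly yields a computable copy, so isomorphism of tree-automatic structures is $\Sigma^1_1$. Isomorphism on a class is a {\bf complete $\Sigma^1_1$ equivalence relation} if, for every $\Sigma^1_1$ equivalence relation $E$ on $\N$, there is a computable sequence of presentations of structures $G_n$ in the class with $nEm\iff G_n\cong G_m$.

We need two standard facts about automata.
\begin{enumerate}
\item[(A1)] Regular languages are definable sets of nodes. If several words are written along the branch $u\#,u\#\#,\ldots$, then any synchronous regular relation between them is definable, with $u$ as a free variable.
\item[(A2)] From a tree-automatic presentation and a definable congruence one can compute a presentation of the quotient \cite{CL07,KW11}. From a presentation one can compute the cardinality of the domain.
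\end{enumerate}

For tuples of equal length in a structure $\mathcal A$, write $\bar a\equiv^0\bar b$ if they have the same quantifier-free type. For $\alpha>0$, write $\bar a\equiv^\alpha\bar b$ if, for every $\beta<\alpha$, each finite extension of either tuple is $\equiv^\beta$-equivalent to an extension of the other. The rank of $\bar a$ is the least $\beta$ for which its $\equiv^\beta$-class is its automorphism orbit. The {\bf Scott rank} $\SR(\mathcal A)$ is the least ordinal above the ranks of all tuples. This is the convention of \cite{KM09}. The least non-computable ordinal is $\CK$. The following hold for computable structures; see \cite{AK00,CGK07}.
\begin{enumerate}
\item[(S1)] $\SR(\mathcal A)\le\CK+1$.
\item[(S2)] For fixed $\alpha<\CK$, the relation $\equiv^\alpha$ is hyperarithmetical, uniformly in $\mathcal A$.
\item[(S3)] If the relation of lying in the same orbit, on tuples of all lengths, is hyperarithmetical, then $\SR(\mathcal A)<\CK$.
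\end{enumerate}

Throughout, $D$ is either $\Z$ or a polynomial ring $k[x]$ over a finite field. We fix $0\ne h\in D$ and put $\Lambda=D[1/h]$. This is a principal ideal domain with infinitely many primes, and $K$ denotes its field of fractions. For the results on abelian groups, take $\Lambda=\Z$.

Let $F$ be the free $\Lambda$-module with basis $\{e_u:u\in\Sigma^*\}$. For a word $w$, put $S_we_u=e_{uw}$. Let $S_w^*$ send $e_{uw}$ to $e_u$ and kill the other basis vectors. For a regular language $U$, let $P_U$ fix $e_u$ when $u\in U$ and kill it otherwise. An endomorphism of $F$ is {\bf regular} if it is an integer combination of products of these maps. Each such product is induced by a definable partial injection of $\Sigma^*$. An endomorphism of $F^r$ is regular if its $r^2$ entries are.

\section{Configuration spaces and linear equations}\label{s:config}

\subsection{Linear equations from trees}

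Fix a uniformly computable family $(T_{n,m})_{n,m\in\N}$ of non-empty subtrees of $\N^{<\omega}$. A {\bf path} in one of these trees means an infinite path. Define two computable sets of formal symbols:
\begin{align*}
\cE&=\{o\}\cup\{(n,m,\tau):\tau\in T_{n,m}\},\\
\cV&=\{\gamma\}\cup\{v_n:n\in\N\}\cup\{w_z:z\in\cE,\ z\neq o\}.
\end{align*}
The following table defines $f_1,f_2,f_3:\cE\to\cV$. In it, $\tau i$ is a child of $\tau$.
\[
\begin{array}{c|ccc}
z&f_1(z)&f_2(z)&f_3(z)\\ \hline
o&\gamma&\gamma&\gamma\\
(n,m,\emptyset)&v_n&v_m&w_z\\
(n,m,\tau i)&w_{(n,m,\tau)}&\gamma&w_z
\end{array}
\]
Extend these maps linearly to the free $\Lambda$-modules on $\cE$ and $\cV$. Given a finite sum $\sum\lambda_nv_n$, consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
f_1(y_0)-f_2(y_0)&=\textstyle\sum\lambda_nv_n,\\
f_1(y_t)-f_2(y_t)&=f_3(y_{t-1})\qquad(t\ge1).
\end{aligned}
\end{equation}
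Each unknown $y_t=\sum_z y_t(z)z$ is a finite linear combination of elements of $\cE$. We call $\sum\lambda_nv_n$ the {\bf source}.

\begin{lemma}\label{lm:trees}
\begin{enumerate}
\item[(a)] If a solution of \eqref{eq:system} has $y_t(n,m,\tau)\ne0$, then $T_{n,m}$ has a path.
\item[(b)] If \eqref{eq:system} has a solution, then its source is a linear combination of differences $v_n-v_m$ for which $T_{n,m}$ has a path.
\item[(c)] If $T_{n,m}$ has a path, then the system with source $v_n-v_m$ has a solution with $y_0=(n,m,\emptyset)-o$.
\item[(d)] If no $T_{n,m}$ has a path, then the system with source $0$ has only the zero solution.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $w_{(n,m,\tau)}$ in equation $t+1$ gives
\[
y_t(n,m,\tau)=\sum_i y_{t+1}(n,m,\tau i).
\]
So a node with non-zero coefficient in $y_t$ has a child with non-zero coefficient in $y_{t+1}$. This proves (a). The coefficients of the $v_n$ in equation $0$ show that the source is $\sum y_0(n,m,\emptyset)(v_n-v_m)$, and (b) follows from (a).

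For (c), let $\tau_t$ be the node of length $t$ on the path and put $y_t=(n,m,\tau_t)-o$. Equation $0$ holds, and for $t\ge1$ both sides of equation $t$ are $w_{(n,m,\tau_{t-1})}-\gamma$.

In (d), each $y_t$ is a multiple of $o$ by (a). Equation $t+1$ then reads $0=y_t(o)\gamma$.
\end{proof}

\subsection{Two-stack systems}

The maps $f_i$ are merely computable. We replace \eqref{eq:system} by a system whose equations only push and pop letters.

\begin{definition}
A {\bf two-stack system} over $\Sigma$ is a finite set of {\bf rules}. A rule $\rho$ consists of regular languages $U_\rho,V_\rho$ and a finite list of triples $(\epsilon,\alpha,\beta)$ with $\epsilon=\pm1$ and $\alpha,\beta\in\Sigma^*$. A {\bf point} is a pair of words. A {\bf cell} is a triple $(\rho,u,v)$ with $u\in U_\rho$ and $v\in V_\rho$. Its {\bf column} is $v$, and its {\bf boundary} is the formal sum of points
\[
\partial(\rho,u,v)=\sum\epsilon\cdot(u\alpha,v\beta),
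\]
taken over the list of $\rho$. A {\bf chain} is a function $y$ from cells to $\Lambda$ that is non-zero on only finitely many cells of each column.
\end{definition}

A point occurs in the boundaries of only finitely many cells. Hence every chain $y$ has a boundary $\partial y$, which is a $\Lambda$-valued function on points.

Identify each of $\cE$ and $\cV$ with the language ${\vdash}\{0,1\}^*$ by a computable bijection. Take a deterministic Turing machine with one tape, infinite to the right, whose alphabet $\Gamma$ contains $\vdash,0,1,a_1,a_2,a_3$ and the blank $\Box$. Each instruction writes a letter and moves one square. We choose the machine, with distinct states $q_0,q_1$, so that:
\begin{itemize}
\item started in $q_0$ on the last letter of $za_i$, where $z\in\cE$, it reaches $q_1$ with $f_i(z)$ on the tape, followed by blanks;
\item in $q_0$, on a blank, it moves left and changes nothing else;
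\item in $q_1$, on any letter, it moves right and changes nothing else.
\end{itemize}
The machine need not be reversible.

Let $\Sigma$ contain $\Gamma$, the states, and a further letter $\dagger$. {\bf Layer $t$} is the set of points $(uq,\dagger^tv)$ with $u\in\Gamma^+$, $v\in\Gamma^*$ and $q$ a state. Such a point stands for a configuration in state $q$. Its tape holds $u$, then the reverse of $v$, then blanks, and its head is on the last letter of $u$.

Our system has three kinds of rules. We give each by the boundary of its cell $(\rho,u,v)$.

{\bf Moves.} An instruction that reads $a$ in state $q$, writes $a'$, enters $q'$ and moves left gives the rule
\[
(uq',va')-(uaq,v)\qquad(u\in\Gamma^+,\ v\in\dagger^*\Gamma^*).
\]
If it moves right, it gives, for each $b\in\Gamma$, the rule
\[
(ua'bq',v)-(uaq,vb)\qquad(u\in\Gamma^*,\ v\in\dagger^*\Gamma^*).
\]

{\bf Padding.} For $q=q_0$ and for $q=q_1$ there is the rule
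\[
(u\Box q,v)-(uq,v)\qquad(u\in\Gamma^+,\ v\in\dagger^*).
\]

{\bf Links.} There is one more rule, called $\rho_0$:
\[
(ua_1q_0,v)-(ua_2q_0,v)-(ua_3q_0,v\dagger)\qquad(u\in\cE,\ v\in\dagger^*).
\]

Move cells and padding cells are edges between two points of one layer. A move preserves the total length of a point. So the connected components of the undirected graph of moves on a layer are finite. We call them {\bf blocks}.

To define the {\bf value} $\val$ of a point in a layer, run the machine from that configuration with unlimited tape. If the run is ever in state $q_1$, the value is the content of the tape at that time, without trailing blanks. Otherwise it is a new symbol $\bot$. The two ends of a move have the same value. By the last two conditions on the machine, so do the two ends of a padding cell. We extend $\val$ linearly to finite sums of points.

Let $c_n$ be the point $(v_nq_1,\varepsilon)$. It lies in layer $0$ and has value $v_n$. The {\bf trace} of a chain $y$ is the sequence
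\[
y_t=\sum_{z\in\cE}y(\rho_0,z,\dagger^t)\,z\qquad(t\in\N).
\]
Each sum is finite, because its cells share a column.

\begin{proposition}\label{pp:simulation}
A sequence $(y_t)$ is the trace of a chain with boundary $\sum\lambda_nc_n$ if and only if it solves \eqref{eq:system} with source $\sum\lambda_nv_n$.
\end{proposition}

\begin{proof}
The sequence determines a chain $y^{\rm link}$ supported on link cells. Let $d_t$ be the part of $\sum\lambda_nc_n-\partial y^{\rm link}$ in layer $t$. It is a finite combination of points $(za_iq_0,\dagger^t)$ and, if $t=0$, points $c_n$. The equation $\val(d_t)=0$ is exactly equation $t$ of \eqref{eq:system}.

Suppose that $\val(d_t)=0$ for all $t$. The point $(za_iq_0,\dagger^t)$ is joined to $(f_i(z)q_1,\dagger^t)$ by a finite sequence of edges. Indeed, we may pad it with enough blanks for the computation, run the machine until it reaches the right end in state $q_1$, and then remove the trailing blanks. Replacing each point $(za_iq_0,\dagger^t)$ by $(f_i(z)q_1,\dagger^t)$ turns $d_t$ into $0$. So $d_t$ is the boundary of a finitely supported chain of edges in layer $t$. Add all these chains to $y^{\rm link}$. Edges in different layers have different columns, so the sum is a chain. It has the required trace and boundary.

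Conversely, let $y$ have trace $(y_t)$ and boundary $\sum\lambda_nc_n$. Let $y'$ and $y''$ be its parts on the padding cells and on the move cells of layer $t$. The padding cells all have column $\dagger^t$. So $y'$ has finite support, and $\val(\partial y')=0$. It follows that $\partial y''=d_t-\partial y'$ has finite support. Its coefficients add up to $0$ on each block, since blocks are finite. The value is constant on each block, so $\val(\partial y'')=0$. Hence $\val(d_t)=0$.
\end{proof}

The next lemma is needed only to bound Scott ranks from above.

\begin{lemma}\label{lm:finite}
Suppose that no $T_{n,m}$ has a path. Then a chain with boundary $0$ agrees, on any given finite set of columns, with a finitely supported chain with boundary $0$.
\end{lemma}

\begin{proof}
By Proposition \ref{pp:simulation} and Lemma \ref{lm:trees}(d), the chain vanishes on link cells. Its part in each layer therefore has boundary $0$. Discard the layers that have no cell in the given columns. Finitely many padding cells with non-zero coefficient remain. In a block that none of them touches, the moves have boundary $0$ on their own. Discard those moves, unless one of them has a non-zero coefficient and lies in a given column. Only finitely many blocks are kept, and each is finite.
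\end{proof}

\section{Tree-automatic torsion-free modules}\label{s:modules}

\subsection{From chains to homomorphisms}

Enlarge $\Sigma$ so that each rule is also a letter. This changes neither the cells nor their boundaries. Identify an endomorphism $X$ of $F$ with its matrix, given by $Xe_v=\sum_uX(u,v)e_u$. The matrices that arise are those whose columns have finite support. Identify the point $(u,v)$ with the matrix unit $S_uP_{\{\varepsilon\}}S_v^*$, which is regular.

Each $X$ determines a chain
\[
y_X(\rho,u,v)=X(u\rho,v\rho),
\]
and every chain arises in this way. List the triples of all rules as $s=1,\ldots,\ell$. If the $s$th is the triple $(\epsilon,\alpha,\beta)$ of $\rho$, put
\[
A_s=\epsilon\,S_\alpha P_{U_\rho}S_\rho^*,\qquad B_s=S_\rho P_{V_\rho}S_\beta^*.
\]
For each cell $(\rho,u,v)$, the entry of $A_sXB_s$ at $(u\alpha,v\beta)$ is $\epsilon X(u\rho,v\rho)$. Its other entries are $0$. Therefore $\partial y_X$ is the matrix of
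\[
\partial X:=\sum_{s=1}^{\ell}A_sXB_s.
\]

An {\bf operator module} is a structure $\cL=(L;\Theta_1,\ldots,\Theta_j)$, where $L=F^r$ and the $\Theta_i$ are regular endomorphisms. A homomorphism of operator modules is a $\Lambda$-linear map that commutes with corresponding operators.

For a regular endomorphism $c$ of $F$, define $\cL_c$ on $L_1\oplus L_2\oplus L_3\oplus L_4$, where
\[
L_1=L_2=F,\qquad L_3=F\oplus F,\qquad L_4=F\oplus F^\ell.
\]
Its operators are the following maps, each extended by zero on the other summands:
\begin{enumerate}
\item[(i)] the identity map of each $L_i$;
\item[(ii)] the maps $S_\sigma$ and $S_\sigma^*$, for $\sigma\in\Sigma$, on $L_1$ and on $L_2$;
\item[(iii)] the first coordinate maps $L_3\to L_1$ and $L_4\to L_1$, and the inclusions of $L_2$ as each of the other coordinates of $L_3$ and $L_4$;
\item[(iv)] for each $s$, the map $L_4\to L_3$ sending $(\xi,\eta_1,\ldots,\eta_\ell)$ to $(B_s\xi,\eta_s)$;
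\item[(v)] the map $L_4\to L_3$ sending $(\xi,\eta_1,\ldots,\eta_\ell)$ to $(0,\,c\xi+\sum_sA_s\eta_s)$.
\end{enumerate}
For $\mu,\nu\in\Lambda$ and any endomorphism $X$ of $F$, let $\varphi_{\mu,\nu,X}$ act as $\mu$ on $L_1$, as $\nu$ on $L_2$, and on $L_3$ and $L_4$ by
\[
(\xi,\eta)\mapsto(\mu\xi,\ \nu\eta+X\xi),\qquad
\bigl(\xi,(\eta_s)_s\bigr)\mapsto\bigl(\mu\xi,\ (\nu\eta_s+XB_s\xi)_s\bigr).
\]
This map is bijective exactly when $\mu$ and $\nu$ are units.

\begin{lemma}\label{lm:homs}
The homomorphisms $\cL_c\to\cL_{c'}$ are exactly the maps $\varphi_{\mu,\nu,X}$ with $\partial X=\nu c-\mu c'$.
\end{lemma}

\begin{proof}
A homomorphism $\varphi$ preserves each summand by (i). The common kernel of the $S_\sigma^*$ is $\Lambda e_\varepsilon$, and $e_\varepsilon$ generates $F$ under the $S_\sigma$. So by (ii), $\varphi$ is a scalar $\mu$ on $L_1$ and a scalar $\nu$ on $L_2$. By (iii), there are endomorphisms $X,X_1,\ldots,X_\ell$ of $F$ with
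\[
\varphi(\xi,\eta)=(\mu\xi,\ \nu\eta+X\xi),\qquad
\varphi\bigl(\xi,(\eta_s)_s\bigr)=\bigl(\mu\xi,\ (\nu\eta_s+X_s\xi)_s\bigr).
\]
Conversely, every map of this form respects (i)--(iii). It respects (iv) exactly when $X_s=XB_s$ for all $s$. It then respects (v) exactly when
\[
\nu c\xi+\nu\sum_sA_s\eta_s=\mu c'\xi+\sum_sA_s(\nu\eta_s+XB_s\xi)
\]
for all $\xi$ and $\eta_s$. This is the stated equation.
\end{proof}

\subsection{Removing the operators}

Let $\cL=(L;\Theta_1,\ldots,\Theta_j)$ be an operator module, and write $KL=K\otimes_\Lambda L$. Put $\Theta_{j+1}=0$ and $\Theta_{j+2}=1$. Define $\iota_i:KL\to(KL)^2$ and $\delta_i:(KL)^2\to KL$ by
\begin{align*}
\iota_0(\xi)&=(0,\xi),&\delta_0(\xi,\eta)&=\xi,\\
\iota_i(\xi)&=(\xi,\Theta_i\xi),&\delta_i(\xi,\eta)&=\eta-\Theta_i\xi\qquad(1\le i\le j+2).
\end{align*}
Then $\ker\delta_i=\iota_i(KL)$ and $\delta_i(L^2)=L$. Fix pairwise non-associate primes $p_0,p_1,\ldots$ of $D$ that do not divide $h$, positive if $D=\Z$. Define the torsion-free $\Lambda$-module
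\[
G(\cL)=L^2+\sum_{i=0}^{j+2}\iota_i\bigl(\Lambda[1/p_i]\,L\bigr)\ \subseteq\ (KL)^2.
\]

\begin{lemma}\label{lm:full}
Let $\cL$ and $\cL'$ have the same number of operators. The $\Lambda$-linear maps $G(\cL)\to G(\cL')$ are exactly the maps $\varphi\oplus\varphi$ induced by homomorphisms $\varphi:\cL\to\cL'$.
\end{lemma}

\begin{proof}
A homomorphism satisfies $(\varphi\oplus\varphi)\iota_i=\iota_i'\varphi$, so it induces such a map.

For the converse, note that the coordinates of an element of $\delta_i(G(\cL))$ have denominators prime to $p_i$. So an element that is divisible in $G(\cL)$ by every power of $p_i$ lies in $\ker\delta_i$. Every element of $\iota_i(L)$ is divisible in this way. Hence these elements span exactly $\iota_i(KL)$ over $K$. The same holds for $\cL'$.

A $\Lambda$-linear map $\Psi:G(\cL)\to G(\cL')$ extends to a $K$-linear map, which therefore sends $\iota_i(KL)$ into $\iota_i'(KL')$ for every $i$. The indices $0$, $j+1$ and $j+2$ show that $\Psi=\varphi\oplus\varphi$ for some $\varphi:KL\to KL'$. The other indices give $\varphi\Theta_i=\Theta_i'\varphi$.

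It remains to see that $\varphi(\xi)\in L'$ for $\xi\in L$. Given $i$, write $\xi=\delta_i(g)$ with $g\in L^2$. Then $\varphi(\xi)=\delta_i'(\Psi g)$ has denominators prime to $p_i$. No other prime of $\Lambda$ occurs in its denominators, because $(\varphi(\xi),0)\in G(\cL')$. So $\varphi(\xi)\in L'$.
\end{proof}

\begin{lemma}\label{lm:automatic}
The $\Lambda$-module $G(\cL)$ is tree-automatic. A presentation can be computed from expressions for the regular operators of $\cL$.
\end{lemma}

\begin{proof}
Call addition a basic operation. When $D=k[x]$, do the same for multiplication by $x$ and by each element of $k$. It suffices to define the basic operations. Multiplication by any fixed element of $\Lambda$ is then definable, since the module is torsion-free.

We first code the coordinates. An element of $\Lambda$ has a finite expansion in base $h$, with a sign and with base $|h|$ when $D=\Z$. Write the digits on the two sides of the radix point on two tracks. If $h$ is a unit of $D$, use base $2$ or $x$ with no fractional part. In this coding the basic operations on $\Lambda$ are regular, by the usual algorithms with carries.

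Let $\Phi_i$ be the set of finite sums $\sum_{n\ge1}d_np_i^{-n}$, where $0\le d_n<p_i$ if $D=\Z$, and $\deg d_n<\deg p_i$ if $D=k[x]$. This is a set of representatives for $\Lambda[1/p_i]/\Lambda$. A basic operation applied to elements of $\Phi_i$ gives an element of $\Phi_i$ plus a carry in a finite set $C$, namely $C=\{0,1\}$ or $C=k$. For each carry, the relation between the digit strings of the arguments and of the result is regular.

Every element of $G(\cL)$ can be written as
\[
g=\zeta+\sum_i\iota_i(\theta_i),
\]
where $\zeta\in L^2$ and all coordinates of $\theta_i\in KL$ lie in $\Phi_i$. This expression is unique. Indeed, given a second one, $\iota_i(\theta_i-\theta_i')$ has denominators that are powers of $p_i$ and also prime to $p_i$. So $\theta_i-\theta_i'\in L$, and hence $\theta_i=\theta_i'$.

With $L=F^r$, the element $g$ is thus an arbitrary finitely supported function from $\Sigma^*$ to $\Lambda^{2r}\times\prod_i\Phi_i^r$. Write the code of its value at $u$ along the branch $u\#,u\#\#,\ldots$ of the tree $(\Sigma\cup\{\#\})^*$, using the empty word for zero. This codes $G(\cL)$ by a definable set of tuples of finite sets.

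Now $g+g'=g''$ holds exactly when there are $\kappa_i\in L$, with coordinates in $C$, such that
\[
\theta_i+\theta_i'=\theta_i''+\kappa_i\quad\text{for all }i,\qquad
\zeta''=\zeta+\zeta'+\sum_i\iota_i(\kappa_i).
\]
Each $\kappa_i$ is a tuple of finite subsets of $\Sigma^*$, so we may quantify over it. The entries of $\iota_i$ are integer combinations of maps induced by definable partial injections. Hence the coordinates of $\sum_i\iota_i(\kappa_i)$ lie in a fixed finite subset of $D$, and the set of positions carrying a given value is definable from the $\kappa_i$. What remains to be checked is a regular condition along each branch $u\#^+$, which is definable by (A1). The other basic operations are defined in the same way from their carries. All steps are effective.
\end{proof}

\section{The isomorphism problem}\label{s:iso}

Let $E$ be a $\Sigma^1_1$ equivalence relation on $\N$. By Kleene's normal form, we can choose the trees of Section \ref{s:config} so that $T_{n,m}$ has a path exactly when $nEm$. Lemma \ref{lm:trees} and Proposition \ref{pp:simulation} then give:
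\begin{enumerate}
\item[(E1)] if $nEm$, then $c_n-c_m=\partial X$ for some $X$;
\item[(E2)] if $\sum\lambda_nc_n=\partial X$, then the $\lambda_n$ add up to $0$ on each $E$-class.
\end{enumerate}
Put $G_n=G(\cL_{c_n})$. By Lemma \ref{lm:automatic}, a tree-automatic presentation of $G_n$ can be computed from $n$.

\begin{proposition}\label{pp:main}
If $nEm$, then $G_n\cong G_m$. Otherwise some non-zero element of $G_n$ is killed by every $\Lambda$-linear map $G_n\to G_m$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lm:homs} and \ref{lm:full}, the maps $G_n\to G_m$ come from the $\varphi_{\mu,\nu,X}$ with $\partial X=\nu c_n-\mu c_m$. If $nEm$, then (E1) supplies one with $\mu=\nu=1$, which is an isomorphism. Otherwise (E2) forces $\mu=\nu=0$, so every such map kills $L_1\oplus0$.
\end{proof}

\noindent{\bf Theorem \ref{thm:groups}.~}{\em Isomorphism of tree-automatic torsion-free abelian groups is a complete $\Sigma^1_1$ equivalence relation.}

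\begin{proof}
Apply Proposition \ref{pp:main} with $\Lambda=\Z$.
\end{proof}

\begin{corollary}
For tree-automatic torsion-free abelian groups, embeddability and direct decomposability are $\Sigma^1_1$-complete. So is isomorphism with one suitably chosen fixed group.
\end{corollary}

\begin{proof}
All three problems are $\Sigma^1_1$. Take $\Lambda=\Z$ and an $E$ that is $\Sigma^1_1$-complete as a set of pairs. Proposition \ref{pp:main} covers embeddability.

Put $H=G(\cL_{c_n-c_m})$. If $nEm$, then $H\cong G(\cL_0)$ by (E1). This group is decomposable, because $\varphi_{1,0,0}$ is a non-trivial idempotent of $\cL_0$. If $nEm$ fails, then by (E2) every endomorphism of $H$ has $\mu=\nu$. It is therefore the sum of a scalar and a map of square zero. An idempotent of this form is $0$ or $1$. So $H$ is indecomposable, and in particular $H\not\cong G(\cL_0)$.
\end{proof}

We now pass to other rings. The second case below uses the classical coding of a linear operator in a module over a non-principal local ring.

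\medskip

\noindent{\bf Theorem \ref{thm:modules}.~}{\em Let $R$ be a finitely generated commutative ring. If $R$ is a finite principal ideal ring, then isomorphism of tree-automatic $R$-modules is decidable. Otherwise it is a complete $\Sigma^1_1$ equivalence relation.}

\begin{proof}
In proving completeness we may replace $R$ by any quotient.

{\bf Infinite rings.} A finitely generated ring of Krull dimension $0$ is finite. So we may assume that $R$ is a domain of dimension $1$. Its field of fractions $K'$ is a number field or a function field in one variable over some $\mathbb F_p$. In the first case put $D=\Z$. In the second, choose a transcendental $x\in R$ and put $D=\mathbb F_p[x]$. Then $K'$ has finite degree $d$ over the fraction field $K$ of $D$. A choice of basis represents $R$ by $d\times d$ matrices over $K$, with $D$ acting by scalars. Let $h$ be a common denominator for the matrices of the generators of $R$, and put $\Lambda=D[1/h]$.

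These matrices make $G_n^d$ a tree-automatic $R$-module, uniformly in $n$. If $nEm$, an isomorphism $G_n\to G_m$ applied to each coordinate is $R$-linear. On the other hand, an $R$-linear map $G_n^d\to G_m^d$ is $D$-linear, hence $\Lambda$-linear. It is therefore a matrix of $\Lambda$-linear maps $G_n\to G_m$. If $nEm$ fails, it is not injective, by Proposition \ref{pp:main}.

{\bf Finite rings that are not principal.} Such a ring has a local factor whose maximal ideal $\m$ is not principal. Passing to a quotient, assume that $R$ is local, that $\m^2=0$, and that $\m$ has a basis $a,b$ over $k=R/\m$. Take $\Lambda=k[x]$ and $V=G_n$.

In the coding of Lemma \ref{lm:automatic}, each digit is a tuple over $k$, and addition and multiplication by $k$ have no carries. So $V$ is presented as the space $k^{(B)}$ of finitely supported functions, where $B$ is a disjoint union of finitely many copies of $\Sigma^*\#^+$. Since $R$ is finite, the free module $R^{(B)}$ is tree-automatic, and its reduction map onto $V$ is definable. As $\m^2=0$, the products $av,bv\in R^{(B)}$ are well defined for $v\in V$, and $\m R^{(B)}=aV\oplus bV$. Put
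\[
H_n=R^{(B)}\big/\{\,bv-a(xv):v\in V\,\}.
\]
By (A2), this module is tree-automatic, uniformly in $n$.

We have $H_n/\m H_n=V$. Multiplication by $a$ is a bijection $V\to\m H_n$, and $x=a^{-1}b$ as a map on $V$. So $H_n\cong H_m$ implies $G_n\cong G_m$. Conversely, a $k[x]$-isomorphism $G_n\to G_m$ lifts to a map of the free $R$-modules. The lift is invertible because $\m$ is nilpotent, and it carries one module of relations onto the other. Thus $H_n\cong H_m$ exactly when $nEm$.

{\bf Finite principal ideal rings.} Write $R$ as a product of local rings $R_i$ with maximal ideals $(\pi_i)$. An $R$-module $M$ splits accordingly into definable submodules $M_i$. By K\"othe's theorem \cite{Kot35}, $M_i$ is a direct sum of cyclic modules $R_i/(\pi_i^t)$, of which there are finitely many. The multiplicity of the one of length $t$ is the dimension over $R_i/(\pi_i)$ of
\[
(\pi_i^{t-1}M_i\cap\ker\pi_i)\big/(\pi_i^tM_i\cap\ker\pi_i).
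\]
By (A2), we can compute the cardinalities of these finitely many quotients. They determine $M$ up to isomorphism.
\end{proof}

\section{Scott ranks of tree-automatic abelian groups}\label{s:SR}

Let $\Lambda=\Z$, and let $(T_{n,m})$ again be any family as in Section \ref{s:config}. Consider the group $G=G(\cL_0)$. By Lemmas \ref{lm:homs} and \ref{lm:full}, its automorphisms come from the maps $\varphi_{\mu,\nu,X}$ with $\mu,\nu\in\{1,-1\}$ and $\partial X=0$. Put $z_n=(n,n,\emptyset)\in\cE$, and define elements of $L_3$ by
\[
g=(e_{\rho_0},\,0),\qquad g_n=(e_{\rho_0},\ e_{z_n\rho_0}-e_{o\rho_0}).
\]
We regard them as elements of $G$ through the first summand of $L^2$.

\begin{lemma}\label{lm:orbit}
The elements $g$ and $g_n$ lie in the same orbit if and only if $T_{n,n}$ has a path.
\end{lemma}

\begin{proof}
Suppose that $\varphi_{\mu,\nu,X}$ sends $g$ to $g_n$. Then the trace of $y_X$ has $y_0(z_n)=1$. By Proposition \ref{pp:simulation} and Lemma \ref{lm:trees}(a), $T_{n,n}$ has a path.

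Conversely, suppose that there is a path. Since $v_n-v_n=0$, Lemma \ref{lm:trees}(c) and Proposition \ref{pp:simulation} give a chain $y$ with $\partial y=0$ and $y_0=z_n-o$. Take the $X$ with $y_X=y$ whose other entries are $0$. Then $Xe_{\rho_0}=e_{z_n\rho_0}-e_{o\rho_0}$, so $\varphi_{1,1,X}$ sends $g$ to $g_n$.
\end{proof}

\begin{lemma}\label{lm:low}
If no $T_{n,m}$ has a path, then $\SR(G)<\CK$.
\end{lemma}

\begin{proof}
The image of a finite tuple under an automorphism depends only on $\mu$, $\nu$ and finitely many columns of $X$. The entries of $X$ that do not correspond to cells have no effect on $\partial X$, so we may set them to $0$ outside those columns. Apply Lemma \ref{lm:finite} to the other entries. This shows that two tuples in the same orbit are related by an automorphism whose matrix $X$ has finite support. Such automorphisms can be listed effectively. The orbit relation is therefore computably enumerable, and (S3) applies.
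\end{proof}

\noindent{\bf Theorem \ref{thm:scott}.~}{\em There is a tree-automatic torsion-free abelian group of Scott rank $\CK+1$. For each $\alpha<\CK$ there is one whose Scott rank lies strictly between $\alpha$ and $\CK$.}

\begin{proof}
Take a uniformly computable sequence of non-empty trees $T_i$ such that $I=\{i:T_i\text{ has a path}\}$ is $\Sigma^1_1$-complete.

First let $T_{n,m}=T_n$. By Lemma \ref{lm:orbit}, the orbit of $g$ is not hyperarithmetical. By (S2), the rank of $g$ is at least $\CK$. So $\SR(G)=\CK+1$ by (S1).

Next let $G^{(i)}$ be the group built from the constant family $T_{n,m}=T_i$. Its presentation and its elements $g,g_0$ are computable from $i$. For $i\notin I$ we have $\SR(G^{(i)})<\CK$ by Lemma \ref{lm:low}. Suppose that all these ranks were at most $\alpha$. Then Lemma \ref{lm:orbit} would give
\[
i\in I\iff g\equiv^\alpha g_0\ \text{ in }G^{(i)}.
\]
By (S2), $I$ would be hyperarithmetical, which is false. So $\alpha<\SR(G^{(i)})<\CK$ for some $i$.
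\end{proof}

\section{Conclusion}

A presentation by tree automata makes the theory of an abelian group decidable, but it does not make such groups any easier to classify than arbitrary computable structures. The same holds for modules over every finitely generated commutative ring other than the finite principal ideal rings. Our method does not produce a tree-automatic abelian group of Scott rank exactly $\CK$. It also leaves open the isomorphism problem for tree-automatic abelian $p$-groups.

\end{document}
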